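\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Prudent walks and polygons]{Compensation series and asymptotics for unrestricted prudent walks and polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study prudent self-avoiding walks on the square lattice, with no restriction on the sides of the bounding box that they may use. By iterating a kernel equation, we write their generating function as a compensation series indexed by a binary tree. We deduce that this function has infinitely many poles, so that it is not D-finite. We also prove that the number of prudent polygons of even perimeter $n$ is $\tau^{-n}\exp(-\gamma n^{1/3}+O(\log^2n))$, with explicit constants $\tau^{-2}\approx4.4172$ and $\gamma\approx0.737$. This determines their growth constant, rules out a power-law correction, and shows that their generating function is not D-finite either.
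\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection*{Context}
A nearest-neighbour walk on $\Z^2$, started at the origin, is \emph{prudent} if it never steps in the direction of a vertex that it has already visited, however distant. Such walks are self-avoiding. They go back to Turban and Debierre \cite{TD}. For $n\ge4$, a \emph{prudent polygon} of perimeter $n$ is a prudent walk with $n-1$ steps that ends at a neighbour of the origin. Let $c_n$ count prudent walks with $n$ steps, let $p_n$ count prudent polygons of perimeter $n$, and set
\[
P(t)=\sum_{n}c_nt^n=1+4t+12t^2+36t^3+100t^4+276t^5+\cdots,\qquad \Pi(t)=\sum_np_nt^n.
\]
A series is \emph{D-finite} if it solves a non-trivial linear differential equation with polynomial coefficients. The enumeration of the model raises three problems:
\begin{itemize}
\item[$(P_1)$] finding an expression for $P(t)$;
\item[$(P_2)$] deciding whether $P(t)$ and $\Pi(t)$ are D-finite;
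\item[$(P_3)$] finding the growth constant of $p_n$ and the correction to it.
\end{itemize}

Exact answers are known when the endpoint is confined to some of the sides of the bounding box. Duchi \cite{Du} found the algebraic series of two-sided walks. Bousquet-M\'elou \cite{BM} solved the three-sided case by an iterated kernel method and proved that its series has infinitely many poles. For unrestricted walks she obtained an equation with three catalytic variables and left it unsolved. Dethridge and Guttmann \cite{DG} gave numerical evidence against D-finiteness. P\'etr\'elis, Sun and Torri \cite{PST} later found the scaling limit of the uniform prudent walk and showed that $c_n$ has the same exponential growth rate as in the two-sided case.

Less is known about polygons, whose growth constant depends on the number of sides allowed. Schwerdtfeger \cite{Sch} solved the two-sided and three-sided cases. For unrestricted polygons, Garoni, Guttmann, Jensen and Dethridge \cite{GGJD} fitted long series to a power-law form and estimated a growth constant of about $4.415$ per unit of half-perimeter. To our knowledge, $(P_1)$--$(P_3)$ have remained open for the unrestricted model. We answer them here.

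Our approach follows the one used by Petit \cite{Pe} for a degenerate reflected Brownian motion in a quadrant. There, a kernel equation is iterated along two transformations, each of which fixes one coordinate. The result is an infinite sum of products, from which poles and asymptotics can be read. This is a form of the compensation method of Adan, Wessels and Zijm \cite{AWZ}. In our problem the two transformations are not involutions, and every term creates two new ones. The sum is therefore indexed by a tree, as in \cite{AWZ2}. The main new difficulty, compared with \cite{BM}, is that poles from different branches could cancel.

The decomposition of a prudent walk into pieces confined to strips is taken from \cite{BFV,PST}. The exponent $1/3$ comes from balancing the cost of a strip against the entropy inside it, a mechanism familiar from \cite{DV,BGJL}.

\subsection*{Main results}
\subsubsection*{The kernel}
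Let $q(w)=q(t,w)=t+O(t^2)$ be the power series in $t$, with coefficients in $\Z[w]$, that solves
\begin{equation}\label{kernel}
(q-t)(1-tq)=tw(1-t^2)q,\qquad\text{that is,}\qquad q+\frac1q=t+\frac1t-(1-t^2)w.
\end{equation}
We often omit the argument $t$. Define
\begin{equation}\label{krho}
k(w)=\frac{q(w)-t}{t},\qquad \rho(w)=\frac{q(w)\,(q(w)-t)}{1-tq(w)},\qquad w_+(t)=\frac{1-t}{t(1+t)}.
\end{equation}
At $w=w_+(t)$, equation \eqref{kernel} has the double root $1$. We have $w_+(t)=1$ at $t_c=\sqrt2-1$.

\subsubsection*{Explicit expression for walks}
For $z=(u,w)$, put
\[
\zeta_1z=(q(w)u,\,w),\qquad \zeta_2z=(u,\,q(u)w),\qquad
D(z)=\begin{pmatrix}1&-k(w)\\-k(u)&1\end{pmatrix},
\]
\[
A_1(z)=D^{-1}\begin{pmatrix}-\rho(w)&k(w)\\0&0\end{pmatrix},\quad
A_2(z)=D^{-1}\begin{pmatrix}0&0\\k(u)&-\rho(u)\end{pmatrix},\quad
b(z)=D^{-1}\begin{pmatrix}1+\rho(w)\\1+\rho(u)\end{pmatrix}.
\]
To a word $\omega=\omega_1\cdots\omega_n$ on the alphabet $\{1,2\}$ we attach the point $z_\omega=\zeta_{\omega_n}\cdots\zeta_{\omega_1}(1,1)$. The empty word gives $z_\varnothing=(1,1)$.

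\begin{theorem}[Compensation series]\label{thm1}
We have
\begin{equation}\label{PB}
P(t)=1+\frac{4t\,(1+tB(t))}{1-2t-t^2},
\end{equation}
where $B(t)$ is the first coordinate of the vector
\begin{equation}\label{series}
\sum_{n\ge0}\ \sum_{\omega\in\{1,2\}^n}A_{\omega_1}(z_\varnothing)\,A_{\omega_2}(z_{\omega_1})\cdots A_{\omega_n}(z_{\omega_1\cdots\omega_{n-1}})\,b(z_\omega).
\end{equation}
The sum converges as a formal series. It also converges in the disc $|t|<t_c$, outside a discrete set, and continues $P$ meromorphically to this disc.
\end{theorem}

\begin{theorem}[Poles of the series of walks]\label{thm2}
As $t\uparrow t_c$, the number of poles of $P$ in $(0,t]$ lies between two positive multiples of $(t_c-t)^{-1/2}$. In particular, $P$ is not D-finite.
\end{theorem}

\subsubsection*{Asymptotics for polygons}
Consider the iterates
\[
w_1(t)=q(t,t),\qquad w_2(t)=q(t,w_1(t)),\qquad\text{and set}\qquad \Omega(t)=\frac{w_2(t)}{w_+(t)}.
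\]
We show in Section~\ref{sec:constants} that $\Omega(t)=1$ has a unique solution $\tau$ in $(0,0.48)$. It is algebraic, since $\Omega$ is a non-constant algebraic function over $\mathbb Q(t)$. Define
\begin{equation}\label{constants}
w_*=\frac{1-\tau-\tau^2}{(1-\tau)(1-\tau^2)},\quad
\kappa=\log\frac{w_*}{w_1(\tau)},\quad
\sigma=(1-\tau)^2\,\Omega'(\tau),\quad
\gamma=3\Big(\frac{\pi^2\kappa^2}{4\sigma}\Big)^{1/3}.
\end{equation}
Numerically, $\tau\approx0.47580$, $\kappa\approx0.145$, $\sigma\approx3.498$ and $\gamma\approx0.737$.

\begin{theorem}[Number of prudent polygons]\label{thm3}
As $n\to\infty$ through even integers,
\[
p_n=\tau^{-n}\exp\big(-\gamma n^{1/3}+O(\log^2n)\big).
\]
Moreover, $\Pi$ is not D-finite.
\end{theorem}

The growth constant per unit of half-perimeter is thus $\tau^{-2}\approx4.4172$, and no estimate of the form $p_n\sim C\mu^nn^{g}$ can hold. Forgetting the root and the orientation changes $p_n$ by a factor of at most $2n$, so the asymptotic formula holds for that convention too. We do not determine the next term of the expansion.

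\subsection*{Plan of the article}
Section~\ref{sec2} cuts walks and polygons into phases. Section~\ref{sec3} computes the weight of a phase and derives the functional equation. In Section~\ref{sec4} we iterate this equation and obtain Theorem~\ref{thm1}. Sections~\ref{sec5} and~\ref{sec6} prove Theorems~\ref{thm2} and~\ref{thm3}.

\section{Decomposition of the walks}\label{sec2}

The \emph{box} of a walk is the smallest rectangle with horizontal and vertical sides that contains it. A step is \emph{inflating} if it leaves the current box. The first step is always inflating.

Suppose that the walk has just made an inflating step to the north. It then occupies the only visited vertex of the top row, and each column of the box contains a visited vertex below that row. South steps are therefore forbidden as long as the box is unchanged. North steps are allowed, and so are horizontal steps that do not reverse the previous step. Hence the walk makes a straight run, possibly empty, along the top side. It then stops, or inflates to the north again, or leaves the box horizontally at a top corner. The other three directions behave in the same way.

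A \emph{phase} is a maximal succession of inflating steps with the same direction, together with the run that follows each of them. Phases are alternately horizontal and vertical. The number of inflating steps in a phase is its \emph{advance}.

During a phase, the dimension $m$ of the box perpendicular to its direction does not change. We say that the phase runs in a \emph{strip of size $m$}. The phase starts at a corner, so we may number the transverse positions $0,\dots,m$ in such a way that it starts at $0$. The discussion above gives the following description.

\begin{lemma}[Encoding of phases]\label{phases}
A phase of advance $j\ge1$ in a strip of size $m$ is encoded by an arbitrary sequence $y_0=0,y_1,\dots,y_j$ in $\{0,\dots,m\}$. Its length is $j+\sum_i|y_i-y_{i-1}|$. Another phase can follow it through the \emph{near exit} if $y_j=0$, and through the \emph{far exit} if $y_j=m$. For $m=0$, these are the two perpendicular directions, labelled arbitrarily.
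\end{lemma}

A \emph{complete phase} is a phase together with an available exit. A \emph{chain} is a sequence of complete phases, possibly empty, that begins a prudent walk.

Let $T_m=(t^{|x-y|})_{0\le x,y\le m}$. With $t$ marking length and $w$ marking advance, complete phases with near exit, far exit, or either exit are counted by
\begin{equation}\label{NF}
N_m(w)=\sum_{j\ge1}(tw)^j(T_m^j)_{0,0},\qquad
F_m(w)=\sum_{j\ge1}(tw)^j(T_m^j)_{0,m},\qquad K_m=N_m+F_m.
\end{equation}
A closed sequence of positions has even total variation, so
\begin{equation}\label{parity}
N_m(-t,-w)=N_m(t,w).
\end{equation}

\begin{lemma}[Encoding of polygons]\label{polygons}
Call a chain \emph{closing} if it has no south phase and its last phase is an east phase with exit to the south. Then
\[
\Pi(t)=8t^2\sum_{\text{closing chains}}t^{\,\mathrm{length}+R},
\]
where $R$ is the total advance of the east phases.
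\end{lemma}

\begin{proof}
A polygon has at least two phases. By symmetry, at the cost of a factor $8$, we may assume that the last one goes south and the previous one goes east. The endpoint is then on the bottom row, whose ordinate is minus the number of inflating south steps. Since the endpoint is adjacent to the origin, it is $(0,-1)$, and there is exactly one such step. So the walk is a closing chain, which ends at $(R,0)$, followed by one south step and $R$ west steps. Conversely, every closing chain can be completed in this way. The perimeter is the length of the chain plus $R+2$.
\end{proof}

In a closing chain, every horizontal phase except the last exits to the north and is counted by some $N_h$. The last one is counted by some $F_h$. This includes the case $h=0$, because $N_0=F_0$.

\section{Kernel and functional equation}\label{sec3}

We write $f\preceq g$ when $g-f$ has non-negative coefficients.

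\begin{lemma}[Weights of phases]\label{weights}
\begin{itemize}
\item[(i)] We have $N_m\pm F_m=k\,\dfrac{1\pm q^m}{1\pm\rho q^m}$. Equivalently,
\begin{equation}\label{explicit}
N_m=k\,\frac{1-\rho q^{2m}}{1-\rho^2q^{2m}},\qquad F_m=k\,\frac{(1-\rho)\,q^m}{1-\rho^2q^{2m}}.
\end{equation}
\item[(ii)] The series $k,q,\rho$ have non-negative coefficients, and $k,\rho$ are divisible by $tw$. For $m,L\ge0$,
\begin{equation}\label{coefbounds}
N_m\preceq N_{m+1}\preceq k,\qquad F_m\preceq kq^m,\qquad F_{L+m}\succeq t^{L+1}w\,(t+tN_L)^m.
\end{equation}
\item[(iii)] Let $0<t<1$ and $0<w\le w_+(t)$. Then all these series converge, and $q$ is the root of \eqref{kernel} in $(t,1]$. If $w<w_+(t)$, then $q<1$, $\rho<1$, the identities in \textup{(i)} hold numerically, and
\begin{equation}\label{Kbounds}
k\le K_m\le k(1+q^m).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Summing two geometric progressions and using \eqref{kernel} gives
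\[
\sum_{y=0}^mt^{|x-y|}q^y=\frac{q^x}{tw}-\frac{t^x+\rho q^mt^{m-x}}{k}.
\]
Let $e_0,\dots,e_m$ be the standard basis and $\varphi_\pm(y)=q^y\pm q^{m-y}$. It follows that
\begin{equation}\label{phi}
(I-twT_m)\varphi_\pm=\frac{1\pm\rho q^m}{k}\;twT_m(e_0\pm e_m).
\end{equation}
Apply $(I-twT_m)^{-1}$ and take the coordinate $0$ to obtain (i). Note for later use that \eqref{phi} also holds for numbers $0<t<1$, $w>0$ and any complex root $q$ of \eqref{kernel}, with $k$ and $\rho$ defined by \eqref{krho}.

(ii) By \eqref{NF}, the coefficients of $N_m$ increase with $m$. By \eqref{explicit}, their limits are the coefficients of $k$. The assertions on $k$, on $q=t+tk$ and on $\rho=tkq/(1-tq)$ follow. From \eqref{explicit} and the identity $t\rho+q-t=\rho/q$, we get
\[
t+tN_m=q\,\frac{1-\rho^2q^{2m-2}}{1-\rho^2q^{2m}}=\frac{F_m}{F_{m-1}}\qquad(m\ge1).
\]
Thus $F_m=N_0\prod_{i=1}^m(t+tN_i)$. Since $tw\preceq N_0\preceq k$, this gives both bounds on $F$.

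(iii) Suppose that $w<w_+(t)$. The row sums of $twT_m$ are less than $w/w_+(t)<1$. So \eqref{NF} converges, and the proof of (i) applies to the real root $q\in(t,1)$. For this root, $1-\rho=(1-q^2)/(1-tq)>0$. Letting $m\to\infty$ in \eqref{explicit} shows, by monotone convergence, that the series $k$ has sum $(q-t)/t$. The bounds \eqref{Kbounds} follow from (i) and $0<\rho<1$. Finally, let $w\uparrow w_+(t)$.
\end{proof}

Fix the direction of the first step. Let $B_{ij}(t)$ count the chains whose box has dimension $j$ along the direction of the last phase and dimension $i$ across it. The empty chain has $i=j=0$. Put $B(u,w)=\sum_{i,j}B_{ij}u^iw^j$.

\begin{prop}[Functional equation]\label{prop:FE}
Formula \eqref{PB} holds with $B(t)=B(1,1)$, and
\begin{equation}\label{FE}
B(u,w)+\rho(w)B(q(w)u,w)=1+\rho(w)+k(w)\big[B(w,u)+B(w,q(w)u)\big].
\end{equation}
\end{prop}

\begin{proof}
A phase appended to a chain counted by $B_{ij}$ runs in a strip of size $j$ and adds its advance to $i$. Hence
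\begin{equation}\label{rec}
B(u,w)=1+\sum_{i,j}B_{ij}\,w^iu^jK_j(w).
\end{equation}
Together with $(1+\rho q^j)K_j=k(1+q^j)$, this gives \eqref{FE}.

Now take $w=1$. The last phase of a walk, in a strip of size $m$, is counted by $I_m=g\mathbf 1$, where $g=\sum_{j\ge1}e_0^{\mathsf T}(tT_m)^j$ and $\mathbf 1$ is the all-ones vector. We have
\[
g=(e_0^{\mathsf T}+g)\,tT_m,\qquad (1-t)T_m\mathbf 1=(1+t)\mathbf 1-tT_m(e_0+e_m).
\]
Therefore $(1-t)I_m=t(1+t)(1+I_m)-tK_m(1)$, that is,
\[
I_m=\frac{t\,(1+t-K_m(1))}{1-2t-t^2}.
\]
Since $P=1+4\sum B_{ij}I_j$, and $\sum B_{ij}K_j(1)=B(1,1)-1$ by \eqref{rec}, we obtain \eqref{PB}.
\end{proof}

\section{The compensation method and the proof of Theorem~\ref{thm1}}\label{sec4}

\subsection{Iteration of the equation}
Let $V(u,w)=(B(u,w),B(w,u))^{\mathsf T}$. Equation \eqref{FE} and its image under $u\leftrightarrow w$ combine into
\begin{equation}\label{VE}
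V(z)=b(z)+A_1(z)V(\zeta_1z)+A_2(z)V(\zeta_2z).
\end{equation}
Taking $b$ as a first approximation of $V$ leaves two errors, one at $\zeta_1z$ and one at $\zeta_2z$. Correcting either of them creates two more. Since $A_1$ and $A_2$ are $O(t)$, the process converges formally:
\begin{equation}\label{Vseries}
V(z)=\sum_{n\ge0}\ \sum_{\omega\in\{1,2\}^n}A_{\omega_1}(z)A_{\omega_2}(\zeta_{\omega_1}z)\cdots A_{\omega_n}(\zeta_{\omega_{n-1}}\cdots\zeta_{\omega_1}z)\,b(\zeta_{\omega_n}\cdots\zeta_{\omega_1}z).
\end{equation}
At $z=(1,1)$ this is \eqref{series}.

\subsection{Meromorphic continuation}
If $z_\omega=(u,w)$, write
\[
\lambda_\omega(t)=k(u)k(w)=1-\det D(z_\omega).
\]
This is a non-zero series in $t$ with non-negative coefficients and no constant term. It converges at $t_c$. The following proposition completes the proof of Theorem~\ref{thm1}.

\begin{prop}[Convergence and possible poles]\label{mero}
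For each word $\nu$, the sum \eqref{Vseries} at $z=z_\nu$ converges in $|t|<t_c$, outside a discrete set, to a meromorphic continuation of $V(z_\nu)$. This continuation is holomorphic at $t$ unless $\lambda_\omega(t)=1$ for some word $\omega$ with prefix $\nu$, possibly $\omega=\nu$.
\end{prop}

\begin{proof}
Fix $r<t_c$ and $1<s<w_+(r)$. We work in the polydisc $|t|\le r$, $|u|,|w|\le s$. By Lemma~\ref{weights}, there are constants such that $|q|\le q_0<1$, $|\rho|\le\rho_0<1$ and $|k|\le k_0$ there. Choose $a>0$ with $\rho_0+k_0/a<1$, and use the norm $\max(|v_1|,a|v_2|)$ on $\mathbb C^2$.

When $u=0$, we have $\det D=1$, $A_2=0$ and $\|A_1\|\le\rho_0+k_0/a$. By continuity, there is $\delta>0$ such that $\det D\ne0$ and $\sup(\|A_1\|+\|A_2\|)<1$ on the region $|u|\le\delta$. This region is preserved by $\zeta_1$ and $\zeta_2$, so \eqref{Vseries} converges uniformly on it. The sum is holomorphic in the interior, and its Taylor series is the formal series $V$. By symmetry, the same holds on the region $|w|\le\delta$.

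Choose $n$ with $sq_0^{n/2}<\delta$. A word of length $n$ contains one of the two letters at least $n/2$ times, so it maps the polydisc into one of these two regions. After $n$ iterations of \eqref{VE}, the vector $V(z_\nu)$ is therefore a finite sum of holomorphic functions divided by products of factors $1-\lambda_\omega$, where $\nu$ is a prefix of $\omega$. Each such factor equals $1$ at $t=0$. As $r<t_c$ is arbitrary, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

For $0<t<t_c$, write $q(t,1)=e^{-\eta}$. By \eqref{kernel}, $2\cosh\eta-2=(1-t)(1-2t-t^2)/t$. So $\eta$ is asymptotic to a positive multiple of $\sqrt{t_c-t}$ as $t\uparrow t_c$.

Each $\lambda_\omega$ is strictly increasing on $[0,t_c]$, so it takes the value $1$ at most once there. Exchanging the two letters does not change $\lambda_\omega$. It is thus enough to consider the \emph{pure} words $1^n$, $n\ge0$, and the \emph{mixed} words, by which we mean those that start with $1$ and contain a $2$.

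We have $z_{1^n}=(e^{-n\eta},1)$ and $k(t_c,1)=\sqrt2$, so $\lambda_{1^n}(t_c)=2$. Hence there is a unique $t_n\in(0,t_c)$ with $\lambda_{1^n}(t_n)=1$, and the sequence $(t_n)$ is strictly increasing. We first show that only a mixed word can remove the pole at $t_n$. We then show that there are too few mixed words to remove all of these poles.

\subsection{Poles coming from pure words}

\begin{lemma}[Non-cancellation]\label{nocancel}
Let $n\ge1$. If $\lambda_\omega(t_n)\ne1$ for every mixed word $\omega$, then $t_n$ is a pole of $P$.
\end{lemma}

\begin{proof}
In this proof, $q,k,\rho$ denote the values at $w=1$. Put
\[
X_j=B(q^j,1),\qquad Y_j=B(1,q^j),\qquad k_j=k(q^j),
\]
so that $\lambda_{1^j}=kk_j$.

We claim that $X_n$ has a pole at $t_n$. If $1^n$ is a prefix of $\omega$ and $|t|<t_n$, then $|\lambda_\omega(t)|\le\lambda_{1^n}(|t|)<1$. By Proposition~\ref{mero}, the power series $X_n$ and $Y_n$ converge for $|t|<t_n$. For $0<t<t_n$, relations \eqref{rec} and \eqref{Kbounds} give $X_n\ge1+kY_n$ and $Y_n\ge k_nX_n$. Hence $X_n\ge1/(1-kk_n)$, which tends to infinity as $t\uparrow t_n$. This proves the claim.

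Write $f\equiv g$ if $f-g$ is holomorphic at $t_n$. By hypothesis and Proposition~\ref{mero}, the vector $V(z_{1^j2})$ is holomorphic at $t_n$ for every $j\ge1$. Equation \eqref{FE} at $(1,q^j)$ then gives $Y_j\equiv k_jX_j$ for $j\ge1$. The same equation at $(q^j,1)$ reads
\begin{equation}\label{XY}
X_j+\rho X_{j+1}=1+\rho+k(Y_j+Y_{j+1}).
\end{equation}
Since $Y_0=X_0$, we obtain
\[
(1-k)X_0\equiv(kk_1-\rho)X_1,\qquad (1-kk_j)X_j\equiv(kk_{j+1}-\rho)X_{j+1}\quad(j\ge1).
\]
At $t_n$ we have $kk_j\ge1>\rho$ for $1\le j\le n$. If $X_0$ were holomorphic at $t_n$, then $X_1,\dots,X_n$ would be holomorphic there in turn, contrary to the claim. So $X_0=B(1,1)$ has a pole at $t_n$, and so does $P$ by \eqref{PB}.
\end{proof}

\subsection{Counting the words}

\begin{lemma}[Pure words outnumber mixed words]\label{count}
For $t<t_c$ close enough to $t_c$:
\begin{itemize}
\item[(i)] the number of $n\ge1$ with $t_n\le t$ lies between $0.15/\eta-1$ and $0.16/\eta$;
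\item[(ii)] the number of mixed words with $\lambda_\omega(t)\ge1$ is at most $0.092/\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
At $t_c$, the kernel equation becomes
\begin{equation}\label{critical}
q(u)+1/q(u)=2+2t_c(1-u).
\end{equation}
The relation $k(t_c,1)k(t_c,u)=1$ means that $q(u)=1/\sqrt2$, and thus that $u=u_0:=(2+\sqrt2)/4$. Note that $e^{-0.16}<u_0<e^{-0.15}$. By monotonicity, for $t\le t_c$ and $u,w\in(0,1]$,
\begin{equation}\label{active}
k(t,u)k(t,w)\ge1\quad\Longrightarrow\quad u,w>e^{-0.16}.
\end{equation}
By continuity, $k(t,1)k(t,e^{-0.15})>1$ when $t$ is close to $t_c$. These two facts prove (i).

For (ii), we first check that
\begin{equation}\label{sqrt}
q(t,e^{-y})\le e^{-0.8\sqrt y}\qquad(t\le t_c,\ 0\le y\le0.16).
\end{equation}
It suffices to treat $t=t_c$. In view of \eqref{critical}, the bound follows from
\[
2t_c(1-e^{-y})\ge0.75\,y\ge0.64\,y\cosh(0.32)\ge2\cosh(0.8\sqrt y)-2.
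\]

Write a mixed word in blocks as $\omega=1^a2^{j_1}1^{j_2}\cdots$. The initial block has number $0$, and it is followed by $l\ge1$ blocks of lengths $j_1,\dots,j_l\ge1$. Each block decreases one coordinate and fixes the other. Let $e^{-0.64x_i}$ be the value, at the end of block $i$, of the coordinate that this block decreases. In particular $0.64\,x_0=a\eta$.

Suppose that $\lambda_\omega(t)\ge1$. Then \eqref{active} gives $x_i\le1/4$ for all $i$. During block $i\ge1$, the fixed coordinate equals $e^{-0.64x_{i-1}}$. By \eqref{sqrt}, each letter of this block multiplies the other coordinate by at most $e^{-0.64\sqrt{x_{i-1}}}$. Hence $x_i\ge j_i\sqrt{x_{i-1}}$, and by descending induction
\[
x_0\le4^{-2^l}\prod_{i=1}^lj_i^{-2^i}.
\]
For given $j_1,\dots,j_l$, the number of possible integers $a\ge1$ is at most $0.64/\eta$ times the right-hand side. Since $\sum_{j\ge1}j^{-2^i}<2$ and $2^l\ge2l$, the total number of words is at most
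\[
\frac{0.64}{\eta}\sum_{l\ge1}\frac{2^l}{16^l}=\frac{0.64}{7\eta}<\frac{0.092}{\eta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
A mixed word satisfies $\lambda_\omega(t_n)=1$ for at most one $n$. If moreover $t_n\le t$, then $\lambda_\omega(t)\ge1$. By Lemmas~\ref{nocancel} and~\ref{count}, the function $P$ has at least $0.058/\eta-1$ poles in $(0,t]$. By Proposition~\ref{mero} and Lemma~\ref{count}, it has at most $1+0.252/\eta$. Finally, the poles of a D-finite function are zeros of the leading coefficient of its differential equation, so they are finite in number.
\end{proof}

\begin{rem}
Equation \eqref{XY} with $j=0$ shows that $(1-k(t,1))B(t)$ is holomorphic for $|t|<t_1$. Moreover $k(t,1)\succeq t+t^2$, and $B(t)\ge1/(1-k(t,1))$ on $(0,t_0)$. Hence $t_0$ is a simple pole of $P$ and its only dominant singularity. It is the root $t_0\approx0.403$ of $1-2t-2t^2+2t^3$. So $c_nt_0^n$ converges exponentially fast to a positive constant, in agreement with the growth rate found in \cite{PST}.
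\end{rem}

\section{Proof of Theorem~\ref{thm3}}\label{sec6}

The iteration of Section~\ref{sec4} suggests the shape of the answer. Read a closing chain backwards. By Lemma~\ref{polygons}, its last phase has advance weighted by $t$. That phase crosses the box vertically, so by \eqref{explicit} it gives the weight $w_1=q(t)$ to each unit of height. The last crossing from west to east then gives the weight $w_2=q(w_1)$ to each unit of width. An earlier west phase becomes critical when $w_2=w_+$, which happens at $t=\tau$. Such a phase is confined to a strip, and building a strip of size $H$ costs about $e^{-\kappa H}$. We now turn this picture into matching bounds.

Below, $C$ denotes positive constants, independent of $n$ and $H$, that may change from line to line.

\subsection{The constants}\label{sec:constants}
Solving the quadratic equation \eqref{kernel} gives, to three decimals,
\[
\begin{array}{c|ccc}
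t&w_1(t)&w_2(t)&w_+(t)\\\hline
0.47&0.621&0.715&0.767\\
0.48&0.646&0.774&0.732
\end{array}
\]
At $\bar t=0.48$ we have $\bar t<w_1<w_+$. By Lemma~\ref{weights}, the series $w_1$, $w_2$ and $\Omega$ have non-negative coefficients and converge at $\bar t$. Thus $\tau$ exists, is unique and lies in $(0.47,0.48)$, and $\sigma>0$. We also have
\begin{equation}\label{subcrit}
k(t,t)\le k(t,w_1(t))<0.62\qquad(t\le\bar t).
\end{equation}
By \eqref{kernel} and \eqref{constants}, $q(\tau,w_*)=\tau/(1-\tau)$, which lies in $(0.88,1)$. Since $q(\tau,w_1(\tau))=w_2(\tau)<0.78$, it follows that $w_1(\tau)<w_*<w_+(\tau)$. In particular $\kappa>0$. Finally, put
\begin{equation}\label{kstar}
k_*=k(\tau,w_2(\tau))=\frac{1-\tau}{\tau},\qquad\text{so that}\qquad k_*\,k(\tau,w_*)=1.
\end{equation}

\subsection{Strips beyond the branch point}

\begin{lemma}[Critical point of a strip]\label{strip}
There exist $H_0$ and numbers $\tau_H\in(\tau,\bar t)$, for $H\ge H_0$, such that
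\begin{equation}\label{tauH}
\log\frac{\tau_H}{\tau}=\frac{\pi^2}{\sigma\,(H+O(1))^2},
\end{equation}
and such that, for $t=\tau_H$ and $w=w_2(\tau_H)$,
\begin{align}
N_h(t,w)&\le k_*\Big(1+\frac{C}{H-h}\Big)\qquad(0\le h<H),\label{Nupper}\\
(tw)^j(T_H^j)_{0,0}&\ge\frac1{CH^3}\qquad(j\ge1).\label{eigen}
\end{align}
\end{lemma}

\begin{proof}
For $w=w_2(t)$, the number $q=e^{i\theta}$ solves \eqref{kernel} exactly when
\[
2-2\cos\theta=\frac{(1-t)^2}{t}\big(\Omega(t)-1\big).
\]
The right-hand side has a simple zero at $\tau$, with derivative $\sigma/\tau$. For small $\theta>0$, this equation defines $t=t(\theta)$, and $\log(t/\tau)=\theta^2/\sigma+O(\theta^4)$. Let
\[
\alpha=\arg(e^{i\theta}-t)=\frac{\theta}{1-\tau}+O(\theta^3).
\]
With this root $q$, formulas \eqref{krho} give $\rho=e^{2i\alpha}$ and $k=|k|e^{i\alpha}$, where $|k|=k_*(1+O(\theta^2))$.

For large $H$, choose $\theta\in(0,\pi/H)$ such that $H\theta+2\alpha=\pi$, and set $\tau_H=t(\theta)$. Then $\theta=\pi/(H+O(1))$, which proves \eqref{tauH}.

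Let $h\le H$. The vector $\varphi(y)=\cos((y-h/2)\theta)$, $0\le y\le h$, is positive. Identity \eqref{phi} becomes
\begin{equation}\label{cos}
\big((I-twT_h)\varphi\big)(y)=\frac{\cos(h\theta/2+\alpha)}{|k|}\;tw\,(t^y+t^{h-y}).
\end{equation}
If $h<H$, the right-hand side is positive, so the positive matrix $twT_h$ has spectral radius less than $1$. Also $\rho q^h\ne\pm1$. Hence \eqref{NF} converges and \eqref{explicit} holds. This gives
\[
N_h=|k|\,\frac{\sin(h\theta+\alpha)}{\sin(h\theta+2\alpha)}
=|k|\big(\cos\alpha+\sin\alpha\,\cot((H-h)\theta)\big).
\]
Since $\cot x\le1/x$ on $(0,\pi)$ and $\alpha\le C\theta$, we obtain \eqref{Nupper}.

If $h=H$, then \eqref{cos} says that $\varphi$ is an eigenvector of $twT_H$ with eigenvalue $1$. The symmetric matrix $T_H$ is positive definite, because its entries are Fourier coefficients of the Poisson kernel. By the spectral theorem,
\[
(tw)^j(T_H^j)_{0,0}\ge\frac{\varphi(0)^2}{\sum_y\varphi(y)^2}\ge\frac{\sin^2\alpha}{H+1},
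\]
which proves \eqref{eigen}.
\end{proof}

The functions $w_1(t)$ and $q(t,w_*)$ are analytic at $\tau$, and $\tau_{H+1}-\tau=O(H^{-2})$. After increasing $H_0$, we may therefore assume that at $t=\tau_{H+1}$
\begin{equation}\label{perturb}
q(t,w_*)\le0.95,\qquad \Big(\frac{w_1(t)}{w_*}\Big)^H\le Ce^{-\kappa H},\qquad \big(k_*\,k(t,w_*)\big)^r\le C\quad(r\le H+1).
\end{equation}
We will also use the elementary fact that
\begin{equation}\label{min}
\min_{x>0}\Big(\kappa x+\frac{\pi^2n}{\sigma x^2}\Big)=\gamma n^{1/3},\qquad\text{attained at }\ x_n=\Big(\frac{2\pi^2n}{\sigma\kappa}\Big)^{1/3}.
\end{equation}

\subsection{Upper bound}

\begin{prop}\label{upper}
For large $n$, we have $p_n\le n^C\tau^{-n}e^{-\gamma n^{1/3}}$.
\end{prop}

\begin{proof}
We bound the sum of Lemma~\ref{polygons}, for real $t\le\bar t$, by summing over the phases from last to first.

The last phase contributes $F_h(t,t)\le k(t,t)w_1^h$, where $h$ is the final height of the box. We distribute the factor $w_1^h$ among the north phases according to their advances. Every other east phase then contributes at most $k(t,t)$, and every north phase with near exit at most $k(t,w_1)$. By \eqref{subcrit}, the chains with no west phase have finite total weight at $\bar t$. Their contribution to $p_n$ is $O(\bar t^{\,-n})$.

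Cut every other closing chain after its last west phase, and call the first part the \emph{head}. Suppose that the head has a box of width $m$ and height $h$. It is followed by a north phase with far exit, which contributes $F_m(t,w_1)\le k(t,w_1)w_2^m$. The later phases are bounded as above. So all continuations of this head together contribute at most $Cw_1^hw_2^m$. Let $\Pi_h$ be the part of $\Pi$ that comes from heads of height $h$. Dropping the factor $t\le1$ attached to each unit of eastward advance in the head, we get
\begin{equation}\label{head}
\Pi_h(t)\le C\Big(\frac{w_1}{w_*}\Big)^h\sum_{\text{heads of height }h}t^{\mathrm{length}}\,w_2^{\mathrm{width}}\,w_*^{h}.
\end{equation}

Fix $H\ge H_0$ and $t=\tau_{H+1}$. We claim that the sum in \eqref{head}, extended to all heads of height at most $H$, is at most $H^C$. By \eqref{Nupper}, a horizontal phase in a strip of size $h'\le H$ contributes at most $k_*(1+\varepsilon_{h'})$, where $\varepsilon_{h'}=C/(H+1-h')$. The horizontal phases of a head run in strips of distinct sizes. If we divide the weight of each of them by $1+\varepsilon_{h'}$, the weight of the head is therefore divided by at most
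\[
\prod_{h'=0}^H(1+\varepsilon_{h'})\le H^C.
\]
After this change, each horizontal phase contributes at most $k_*$. A north phase preceded by $i$ horizontal phases runs in a strip of size at least $i$. By \eqref{Kbounds} and \eqref{perturb}, its two exits together contribute at most $k(t,w_*)(1+0.95^i)$. The heads with $r$ horizontal phases thus have modified total weight at most $C(k_*k(t,w_*))^r$. Since $r\le H+1$, the claim follows from \eqref{perturb}.

Taking $H=H_0$ shows that each $\Pi_h$ with $h\le H_0$ converges at $\tau_{H_0+1}>\tau$. For $H>H_0$, the claim and \eqref{perturb} give $\Pi_H(\tau_{H+1})\le H^Ce^{-\kappa H}$. By \eqref{tauH} and \eqref{min},
\[
\tau^n[t^n]\Pi_H\le H^C\exp\Big(-\kappa H-\frac{\pi^2n}{\sigma(H+C)^2}\Big)\le CH^Ce^{-\gamma n^{1/3}}.
\]
Only the values $H\le n$ contribute to $p_n$, and summing over them finishes the proof.
\end{proof}

\subsection{Lower bound}
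Let $n$ be large and even, and let $L=\lceil\log^2n\rceil$. To obtain inequalities between coefficients, we replace $w_1$ and $w_2$ by
\[
v_1=t+tN_L(t,t),\qquad v_2=t+tN_L(t,v_1).
\]
These series are odd by \eqref{parity}, and $t\preceq v_i\preceq w_i$. Formula \eqref{explicit} gives $0<k-N_L\le kq^{2L}$ whenever $0<w<w_+(t)$. Moreover $q$ is Lipschitz in $w$ on the set $t\le\bar t$, $w\le w_1(\bar t)$, where it is less than $0.78$. Hence, uniformly for $\tau\le t\le\bar t$,
\begin{equation}\label{approx}
0<w_i-v_i=O(n^{-2}),\qquad\text{and also}\qquad N_L(\tau,w_*)=k(\tau,w_*)-O(n^{-2}).
\end{equation}

\begin{lemma}[A family of polygons]\label{family}
For $H\ge r\ge1$, define the even series
\[
G(t)=v_1^H\cdot\big([w^H]\,N_L(t,w)^r\big)\cdot\prod_{i=1}^rN_i(t,v_2).
\]
Then $\Pi(t)\succeq t^{4L+8}\,G(t)\,N_H(t,v_2)$.
\end{lemma}

\begin{proof}
Keep only the closing chains made of the following pieces, in this order:
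\begin{itemize}
\item[(a)] $L$ north steps, then $L$ west steps;
\item[(b)] $r$ pairs, each made of a north phase and a west phase with near exits, such that the north phases have total advance $H$;
\item[(c)] a single north step, then a west phase with near exit;
\item[(d)] a north phase and an east phase, both with far exit.
\end{itemize}
Sum from last to first, using \eqref{coefbounds}. If the final height is $L+h$, the east phase contributes $F_{L+h}(t,t)\succeq t^{L+2}v_1^h$. If the width after (c) is $L+m$, the north phase in (d) then contributes $F_{L+m}(t,v_1)\succeq t^{L+2}v_2^m$.

In (b) and (c), each unit of northward advance now carries the weight $v_1$, and each unit of westward advance the weight $v_2$. The west phase in (c) runs in a strip of size at least $H$, so (c) contributes at least $t^2N_H(t,v_2)$. In (b), the north phases run in strips of size at least $L$, and the $i$th west phase in a strip of size at least $i$. So (b) contributes at least $G$. Finally, (a) contributes $t^{2L}$, and Lemma~\ref{polygons} supplies a factor $t^2$.
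\end{proof}

\begin{lemma}[Cost of building the strip]\label{cost}
One can choose $H=x_n+O(\sqrt{x_n})$, $r\le H$ and an even integer $d\le n/2$ such that
\[
\tau^d[t^d]G\ge n^{-C}e^{-\kappa H}.
\]
\end{lemma}

\begin{proof}
We first bound the product in $G$ at $t=\tau$. Write $q(\tau,v_2)=e^{-\xi}$ and $\rho(\tau,v_2)=e^{-\beta}$. By \eqref{kernel} and \eqref{approx}, $0<\xi=O(1/n)$. Also $\beta=2\xi/(1-\tau)+O(\xi^2)\le4\xi$. Using \eqref{explicit} and the concavity of $1-e^{-x}$, we find
\[
N_i(\tau,v_2)\ge k(\tau,v_2)\,\frac{\beta+2i\xi}{2\beta+2i\xi}\ge k_*\big(1-O(1/n)\big)\frac{i+2}{i+4}.
\]
Thus $\prod_{i=1}^rN_i(\tau,v_2)\ge k_*^r/(Cr^2)$ for $1\le r\le n$.

Next consider the probability law on the positive integers with generating function
\[
s\longmapsto N_L(\tau,sw_*)/N_L(\tau,w_*).
\]
Since $tw\preceq N_L\preceq k$ and $w_*<w_+(\tau)$, its mean $\mu_n$ and its variance are bounded uniformly in $n$. Take $r=\lfloor x_n/\mu_n\rfloor$. By Chebyshev's inequality, a sum of $r$ independent variables with this law takes some value $H=x_n+O(\sqrt{x_n})$ with probability at least $1/(C\sqrt{x_n})$. Necessarily $H\ge r$. By \eqref{kstar} and \eqref{approx},
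\[
G(\tau)\ge\Big(\frac{v_1(\tau)}{w_*}\Big)^H\,\frac{N_L(\tau,w_*)^r}{C\sqrt{x_n}}\cdot\frac{k_*^r}{Cr^2}\ge n^{-C}e^{-\kappa H}.
\]

On the other hand, at $t=\tau_{H+1}$, the bounds \eqref{Nupper} and \eqref{perturb} give
\[
G(t)\le\Big(\frac{w_1(t)}{w_*}\Big)^Hk(t,w_*)^r\prod_{i=1}^rN_i(t,w_2(t))\le n^Ce^{-\kappa H}.
\]
By \eqref{tauH}, $(\tau/\tau_{H+1})^{n/2}\le e^{-n^{1/3}/C}$. So the terms of degree greater than $n/2$ account for at most half of $G(\tau)$. The largest remaining term gives the required degree $d$.
\end{proof}

\begin{lemma}[A long phase of prescribed length]\label{arm}
With $H$ as in Lemma~\ref{cost}, put $a_\ell=\tau_H^\ell\,[t^\ell]\big(1+N_H(t,v_2)\big)$. Then $a_\ell\ge e^{-C\log^2n}$ for every even $\ell$ with $0\le\ell\le n$.
\end{lemma}

\begin{proof}
Cutting a sequence of positions at its returns to $0$ shows that $1+N_H=1/(1-J)$ for a series $J$ with non-negative coefficients. Hence $a_{\ell+\ell'}\ge a_\ell a_{\ell'}$. Moreover $a_0=1$ and $a_2\ge\tau^2$.

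Let $E_j(t)=(tv_2)^j(T_H^j)_{0,0}$. This series is even, is divisible by $t^{2j}$, and satisfies $E_j\preceq N_H(t,v_2)$. By \eqref{eigen}, \eqref{approx} and $H^3=O(n)$,
\[
E_j(\tau_H)\ge\frac1{Cn}\qquad(1\le j\le n).
\]
Bounding the row sums of $T_H$ gives $E_j(\bar t)\le\Omega(\bar t)^j$. Since $\tau_H\to\tau<\bar t$, there is a fixed integer $\Lambda\ge2$ such that the terms of degree greater than $\Lambda j$ contribute at most $e^{-j}$ to $E_j(\tau_H)$. Consequently, whenever $2\log n\le j\le n$, some even $\ell'\in[2j,\Lambda j]$ satisfies $a_{\ell'}\ge n^{-3}$.

Let $\ell$ be even, with $3\Lambda\log n\le\ell\le n$. Taking $j=\lfloor\ell/\Lambda\rfloor$, we find an even $\ell'\in[\ell/\Lambda,\ell]$ such that $a_\ell\ge n^{-3}a_{\ell-\ell'}$. After $O(\log n)$ such reductions, the remaining index $\ell''$ is less than $3\Lambda\log n$. For this index, $a_{\ell''}\ge a_2^{\ell''/2}\ge n^{-C}$.
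\end{proof}

\begin{proof}[Proof of the asymptotics in Theorem~\ref{thm3}]
Apply Lemmas~\ref{family}, \ref{cost} and~\ref{arm} with $\ell=n-d-4L-8$, which is even and positive. We obtain
\[
\tau^np_n\ge\tau^{4L+8}\cdot n^{-C}e^{-\kappa H}\cdot\Big(\frac{\tau}{\tau_H}\Big)^{n}e^{-C\log^2n}.
\]
The function minimised in \eqref{min} has second derivative $O(1/x_n)$ near $x_n$, and $H=x_n+O(\sqrt{x_n})$. Together with \eqref{tauH}, this gives
\[
\kappa H+n\log(\tau_H/\tau)=\gamma n^{1/3}+O(1).
\]
Hence $\tau^np_n\ge\exp(-\gamma n^{1/3}-C\log^2n)$. Proposition~\ref{upper} gives the matching upper bound.
\end{proof}

\subsection{The series of polygons is not D-finite}
We use the following consequence of theorems of Chudnovsky and Katz on $G$-functions; see \cite[Section~3]{An}. \emph{If a series in $\Z[[t]]$ is D-finite and has a positive radius of convergence, then its differential equation of minimal order has only regular singular points, with rational exponents.} This result was applied to lattice walks in \cite{BRS}.

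\begin{proof}[End of the proof of Theorem~\ref{thm3}]
The radius of convergence of $\Pi$ is $\tau$, so $\tau$ is a singularity by Pringsheim's theorem. Since $\tau^np_n$ decays faster than every power of $n$, each derivative of $\Pi$ is bounded on $[0,\tau)$.

Suppose that $\Pi$ is D-finite. By the result just quoted, to the left of $\tau$ it is a finite sum of terms $(\tau-t)^a\log^j(\tau-t)\,f_{a,j}(t)$, with $a\in\mathbb Q$, $j\in\Z_{\ge0}$ and $f_{a,j}$ holomorphic at $\tau$. Expand the functions $f_{a,j}$ and collect like terms. If any term with $j>0$, or with exponent outside $\Z_{\ge0}$, survived, the dominant such term would make some derivative of $\Pi$ unbounded. So the expansion is a convergent power series in $\tau-t$. Then $\Pi$ is holomorphic at $\tau$, a contradiction.
\end{proof}

\end{document}
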